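\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The interference graphs on which queue-based\\ random access is always maximally stable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a queue-based random-access network, each node takes and releases the medium at rates that depend on its own queue. A protocol is maximally stable if it keeps the queues bounded in mean at every load in the capacity region. We determine the interference graphs on which all such protocols are maximally stable: they are exactly the graphs with no induced path on four nodes. On these graphs no growth or regularity condition on the rates is needed, however slow the transitions between activity states are. On every other graph a single protocol already fails, namely Glauber dynamics with fugacity equal to the queue length. A bipartite graph therefore has the property if and only if its components are complete bipartite. For unit deactivation rate and polynomial activation rates, the same dichotomy holds after each node is replaced by $k$ copies, at the exponent $1/(k-1)$ for which transitions are critical.

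\medskip\noindent
\emph{Keywords:} Random-access networks, activation protocols, maximum stability, metastability, cographs.\\
\emph{MSC2010:} 60K25, 60K30, 90B15, 90B18.
\end{abstract}

\section{Introduction}

Section~\ref{ss:mot} describes the problem and earlier work. Section~\ref{ss:model} sets up the model, and Section~\ref{ss:graph} introduces the graphs that appear in the answer. Section~\ref{ss:idea} explains the main idea and the plan of the paper.

\subsection{Motivation and background}
\label{ss:mot}

Queue-based protocols let a node with a long queue claim the medium more often, or keep it for longer. As the queues grow, the network can become trapped in one activity state while other nodes starve. Borst, den Hollander, Nardi and Sfragara computed how long such a trap lasts, first for complete bipartite interference graphs \cite{BdHNS18} and then for general bipartite graphs \cite{BdHNS20}. They found a subcritical, a critical and a supercritical regime. These results concern one transition. In the long run the network makes many, and the basic question is whether it can still carry every load that a central scheduler could carry.

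The answer is yes on every graph when the rates vary slowly enough with the queue lengths and the nodes have an estimate of the longest queue \cite{RSS09,SS12,GS10}. The growth allowed there is slower than any power. For faster growth, optimality can be shown if one assumes that the activity process equilibrates instantly \cite{NTS}, which is exactly what metastability calls into question. Rigorous results for polynomial rates include \cite{CBMSW,C20}, with the most complete picture on complete graphs.

The closest earlier work is that of Ghaderi, Borst and Whiting \cite{GBW14}, which builds on the random-capture scheme of Feuillet, Prouti\`ere and Robert \cite{FPR10}. It considers deactivation rates that decay faster than $x^{-\gamma}$, $\gamma>1$, in the queue length $x$. It gives a fluid argument, without a full proof, that such protocols are maximally stable on complete multipartite graphs. It then proves instability on a six-node graph obtained by deleting one edge from such a graph. Thus the topology matters, and less interference can be worse. The present paper identifies all topologies on which the choice of protocol cannot affect stability.

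\subsection{Mathematical model}
\label{ss:model}

Let $G=(S,E)$ be a finite graph with $n=|S|$ nodes. We use the model of \cite{BdHNS20} with unit service speed, and allow the deactivation rates to depend on the queues as well, as in \cite{GBW14}.

\begin{definition}{\bf [Key notions 1]}\\
{\bf (1) Activity.} We write $X_i(t)=1$ if node $i$ is active at time $t$, and $X_i(t)=0$ otherwise. The active nodes form an independent set of $G$. A node is \emph{unblocked} if none of its neighbors is active. A set of nodes is \emph{on} if it contains an active node, and \emph{off} otherwise.\\
{\bf (2) Queues.} Packets reach node $i$ at Poisson rate $\lambda_i\ge0$ and have independent exponential sizes with mean $1/\mu_i$. The load is $\rho_i=\lambda_i/\mu_i$, and $Q_i^+(t)$ is the work that arrives in $[0,t]$. The queue length $Q_i(t)$ is the remaining work. It decreases at unit speed while $i$ is active and $Q_i>0$, in which case $i$ is \emph{served}. Put $Z=(X,Q)$ and $|Q|=\sum_iQ_i$.\\
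{\bf (3) Protocols.} An inactive unblocked node $i$ activates at rate $g_i(Q_i)$, and an active node deactivates at rate $h_i(Q_i)$. A \emph{protocol} is a family of functions $g_i,h_i\colon[0,\infty)\to[0,\infty)$ such that, for each $i$:
\begin{itemize}
\item $g_i$ is non-decreasing, not identically zero, and $g_i(0)=0$;
\item $h_i$ is non-increasing and $h_i(0)>0$;
\item $g_i(x)\to\infty$ or $h_i(x)\to0$ as $x\to\infty$.
\end{itemize}
{\bf (4) Stability.} The \emph{capacity region} $\mathcal C$ consists of the vectors $\rho\ge0$ that, for some $\eps>0$, are dominated by $(1-\eps)$ times a convex combination of indicator vectors of independent sets. A protocol is \emph{maximally stable} on $G$ if $\sup_t\E_z|Q(t)|<\infty$ for every initial state $z$, whenever $\rho\in\mathcal C$.
\end{definition}

The last condition in (3) only says that $g_i/h_i\to\infty$. Examples are the protocols of \cite{BdHNS18,BdHNS20}, where $h_i\equiv1$, and random capture, where $h_i(x)=0$ for $x>0$. Another is the \emph{linear protocol}
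\begin{equation}
\label{linear}
g_i(x)=\frac{x}{1+x},\qquad h_i(x)=\frac1{1+x},
\end{equation}
which is Glauber dynamics with fugacity $Q_i$, or weight $\log Q_i$, at node $i$.

We construct $Z$ from \emph{clocks} $\mathcal P_i^+,\mathcal P_i^-$, $i\in S$. These are independent unit Poisson processes on $(0,\infty)^2$, independent of the arrivals. At a point $(t,y)$ of $\mathcal P_i^+$, node $i$ activates if it is inactive and unblocked and $y\le g_i(Q_i(t-))$. At a point $(t,y)$ of $\mathcal P_i^-$, it deactivates if it is active and $y\le h_i(Q_i(t-))$. We call $y$ the height of the point. The functions $h_i$ are bounded, so there is no explosion.

\subsection{Interference graph}
\label{ss:graph}

\begin{definition}{\bf [Key notions 2]}\\
{\bf (1) Cographs.} Let $P_4$ be the path on four nodes. A \emph{cograph} is a graph with no induced copy of $P_4$.\\
{\bf (2) Joins.} The \emph{join} of two graphs is their disjoint union together with all edges between them.\\
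{\bf (3) Blow-ups.} The graph $G[k]$ replaces each node of $G$ by a \emph{block} of $k$ non-adjacent nodes, and each edge by all edges between the two blocks. In particular $G[1]=G$.\\
{\bf (4) Critical protocols.} A protocol has \emph{type} $(\beta,\gamma)\in[0,\infty)^2$ if there is $\kappa\ge1$ such that
\begin{equation}
\label{type}
\kappa^{-1}x^\beta\le g_i(x)\le\kappa x^\beta,\qquad
\kappa^{-1}x^{-\gamma}\le h_i(x)\le\kappa x^{-\gamma},\qquad x\ge1,\ i\in S.
\end{equation}
It is \emph{$k$-critical} if, in addition,
\begin{equation}
\label{crit}
(k-1)\beta+k\gamma=1 .
\end{equation}
\end{definition}

A block of $k$ active nodes with queues of order $r$ goes off at a rate of order $h(r)^k/g(r)^{k-1}$. Condition \eqref{crit} says that this rate is of order $1/r$. For $\gamma=0$ it gives the critical exponent $\beta=1/(k-1)$ of \cite{BdHNS18,BdHNS20}. The linear protocol is $1$-critical.

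We use one fact from graph theory.

\begin{theorem}{\bf [Structure of cographs \cite{S74,CLS81}]}
\label{thm:cotree}
Every cograph with at least two nodes is the disjoint union or the join of two smaller cographs. Conversely, disjoint unions and joins of cographs are cographs.
\end{theorem}

\subsection{Key idea and outline}
\label{ss:idea}

At most one node of a clique is served at a time. Near capacity, a heavily loaded clique must therefore be served almost all the time.

In a cograph we show that this happens for every clique whose total queue is nearly maximal. The only threat comes from a join in which a side with little work holds the medium while the other side has much work. Such an episode is short, because a side with little work soon goes off. It is also rare, because that side then stays off until it has accumulated much work. Induction over Theorem~\ref{thm:cotree} turns this into a drift estimate, with no need for a fluid limit or a mixing time.

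On $P_4$, the two end nodes can be active together, and then the middle edge is not served. Under a critical protocol with queues of order $r$, this state occurs and lasts for a time of order $r$ with a probability that does not depend on $r$ or on the distance to capacity. Near capacity the loss exceeds the slack.

\paragraph{Outline.} Section~\ref{sec:main} states the results. Section~\ref{sec:cograph} bounds the time during which heavy cliques of a cograph are not served. Section~\ref{sec:path} bounds the loss on $P_4[k]$ from below. Section~\ref{sec:proofs} proves the main theorems.

\section{Stability: main theorems}
\label{sec:main}

\subsection{Classification}

\begin{theorem}{\bf [Classification of interference graphs]}
\label{thm:main}
Let $G$ be a finite graph and $k\ge2$. The following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $G$ is a cograph.
\item[{\rm(ii)}] Every protocol is maximally stable on $G$.
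\item[{\rm(iii)}] The linear protocol \eqref{linear} is maximally stable on $G$.
\item[{\rm(iv)}] The protocol $g_i(x)=x^{1/(k-1)}$, $h_i\equiv1$ is maximally stable on $G[k]$.
\end{itemize}
\end{theorem}

\begin{corollary}{\bf [Bipartite graphs]}
\label{cor:bip}
A connected bipartite graph satisfies {\rm(ii)--(iv)} if it is complete bipartite, and none of them otherwise.
\end{corollary}

\subsection{Stability and instability}

Theorem~\ref{thm:main} follows from two stronger statements.

\begin{theorem}{\bf [Stability on cographs]}
\label{thm:stable}
Let $G$ be a cograph. For every protocol and all arrival parameters with $\rho\in\mathcal C$, there is $\eta>0$ such that
\[
\sup_{t\ge0}\E_z\big[e^{\eta|Q(t)|}\big]<\infty\qquad\text{for every initial state }z.
\]
\end{theorem}

\begin{theorem}{\bf [Instability in the critical regime]}
\label{thm:unstable}
Let $k\ge1$, and consider a $k$-critical protocol on a graph that contains an induced copy of $P_4[k]$. There is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, give load $(1-\eps)/2$ to the nodes of the copy, and give load $0$ to all other nodes. Then $\rho\in\mathcal C$, and the network started with all nodes empty and inactive satisfies
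\[
\Prob\Big(\lim_{t\to\infty}|Q(t)|=\infty\Big)>0 .
\]
\end{theorem}

\subsection{Discussion}

Slow transitions do not by themselves cost throughput. Complete bipartite graphs exhibit all three regimes of \cite{BdHNS18}, and by Theorem~\ref{thm:stable} they are maximally stable in each. Loss becomes possible exactly when one passes to the general bipartite graphs of \cite{BdHNS20}. Theorem~\ref{thm:stable} also covers all complete multipartite graphs, and so proves, in the present model, the stability that \cite{GBW14} argues for.

The linear protocol is a worst case: if any protocol fails on a graph, then this one does. It fails on all paths with at least four nodes, on all cycles with at least five nodes, and on the hypercubes of dimension at least three. Four nodes is the minimum, since smaller graphs are cographs. The instability theorem of \cite{GBW14} needs six nodes and a superlinear exponent.

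Two ideas come from \cite{GBW14}. The weight of the heaviest clique extends their Lyapunov function for complete multipartite graphs. Their instability, like ours, is caused by a schedule that misses a heavily loaded clique. For the different policy of serving the longest queue first, graph conditions for optimality were studied in \cite{DW06,BCRSZZ12}.

We do not classify the graphs on which a given non-critical protocol is maximally stable. In Theorem~\ref{thm:unstable} the constant $\eps_0$ is small and not optimized. That theorem uses the same exponents at all nodes, whereas \cite{BdHNS20} takes one side to be much more aggressive than the other.

\section{Unserved cliques in cographs}
\label{sec:cograph}

Section~\ref{ss:single} treats a single node of an arbitrary graph. Section~\ref{ss:join} treats a join, and Section~\ref{ss:ind} carries out the induction. The protocol and the arrival parameters are fixed.

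\begin{definition}{\bf [Negligible families]}
A family $(\mathcal N(K))_{K>0}$ of sets of states, decreasing in $K$, is \emph{negligible} if for every $\delta>0$ there are $K,R<\infty$ such that
\[
\E_z\int_0^T\ind\{Z(t)\in\mathcal N(K)\}\,dt\le\delta T+R\qquad\text{for all }z\text{ and all }T\ge0.
\]
\end{definition}

\subsection{A single node}
\label{ss:single}

Let $\mathcal I_i(K)$ be the set of states in which $i$ is inactive and unblocked and $Q_i\ge K$.

\begin{lemma}{\bf [Long queues do not idle]}
\label{lem:idle}
On any graph, for all $z$, $T$ and $K>0$,
\begin{equation}
\label{idle}
g_i(K)\,\E_z\int_0^T\ind\{Z(t)\in\mathcal I_i(K)\}\,dt\le1+T\Big(h_i(K/2)+\frac2K\Big).
\end{equation}
In particular, $(\mathcal I_i(K))_K$ is negligible.
\end{lemma}

\begin{proof}
Let $\varphi$ equal $0$ on $[0,K/2]$, equal $1$ on $[K,\infty)$, and be linear in between. Consider $X_i\varphi(Q_i)\in[0,1]$. Activations contribute at least $g_i(K)\ind_{\mathcal I_i(K)}$ to its drift. Deactivations contribute at least $-h_i(K/2)$, service at least $-2/K$, and arrivals a non-negative amount. Dynkin's formula gives \eqref{idle}. By the definition of a protocol, $(h_i(K/2)+2/K)/g_i(K)\to0$ as $K\to\infty$.
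\end{proof}

\subsection{A join}
\label{ss:join}

Let $G$ be a cograph. Apply Theorem~\ref{thm:cotree} repeatedly until only single nodes remain, and call the node sets that occur, including $S$, the \emph{modules}. A node outside a module $H$ is adjacent to all nodes of $H$ or to none. Call $H$ \emph{free} if no node outside $H$ that is adjacent to $H$ is active. The module $S$ is always free, and any module that is on is free. Put
\[
Q(C)=\sum_{i\in C}Q_i,\qquad w_H=\max\{Q(C)\colon C\subseteq H\text{ a clique}\}.
\]
Then $\max_{i\in H}Q_i\le w_H\le n\max_{i\in H}Q_i$. The quantity $w_H$ decreases at speed at most $1$, and increases by at most the work that arrives in $H$.

\begin{lemma}{\bf [A light side rarely blocks a heavy side]}
\label{lem:join}
Let the module $H$ be the join of the modules $H_1$ and $H_2$. For every fixed $M>0$, the sets
\[
\mathcal J_{12}(M,K)=\{H_1\text{ is on},\ w_{H_1}\le M,\ w_{H_2}\ge K\},\qquad K>0,
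\]
form a negligible family.
\end{lemma}

\begin{proof}
Call a maximal time interval during which $H_1$ is on a \emph{period}. We bound the contribution of one period, and then the number of periods that contribute.

\medskip\noindent
{\bf 1.} Start from a state in which $H_1$ is on and $w_{H_1}\le M$. Consider the event that, for every $i\in H_1$:
\begin{itemize}
\item no packet arrives at $i$ during $[0,M+1]$;
\item $\mathcal P_i^+$ has no point in $[0,M+1]\times[0,g_i(M)]$;
\item $\mathcal P_i^-$ has a point in $(M,M+1]\times[0,h_i(0)]$.
\end{itemize}
Its probability $a_M>0$ does not depend on the state. On this event no node of $H_1$ activates, and a node that is still active at time $M$ is empty and deactivates by time $M+1$. So the period ends. Repeating the trial shows that, from any state, the expected time spent in $\{w_{H_1}\le M\}$ before the current period ends is at most $R_M=(M+1)/a_M$.

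Let $N$ be the number of periods that visit the closed set $\mathcal J_{12}(M,K)$ by time $T$. The strong Markov property at the first visit in each period gives
\begin{equation}
\label{RM}
\E_z\int_0^T\ind\{Z(t)\in\mathcal J_{12}(M,K)\}\,dt\le R_M\,\E_z[N].
\end{equation}

\medskip\noindent
{\bf 2.} Fix $M'>M$. At most one period is in progress at time $0$. Sort the other periods counted by $N$ according to the queues at their start.
\begin{itemize}
\item If $w_{H_1}>M'$, then the period needs time at least $M'-M$ to reach $\mathcal J_{12}(M,K)$. There are at most $T/(M'-M)$ such periods.
\item If $w_{H_2}<K/2$, then work at least $K/2$ arrives in $H_2$ during the period and before time $T$. The expected number of such periods is at most $2T\sum_i\rho_i/K$.
\item Otherwise $w_{H_1}\le M'$ and $w_{H_2}\ge K/2$. Just before the period starts, $H$ is off and free. The state then lies in $\mathcal I_j(K/2n)$ for some $j\in H_2$, and periods start at rate at most $\sum_{i\in H_1}g_i(M')$.
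\end{itemize}
Therefore
\[
\E_z[N]\le1+\frac{T}{M'-M}+\frac{2T}{K}\sum_i\rho_i
+\sum_{i\in H_1}g_i(M')\sum_{j\in H_2}\E_z\int_0^T\ind\{Z(t)\in\mathcal I_j(K/2n)\}\,dt.
\]
Insert this into \eqref{RM}. Choose first $M'$ and then $K$ large, and apply Lemma~\ref{lem:idle}.
\end{proof}

\subsection{Induction over modules}
\label{ss:ind}

Call a clique \emph{served} if one of its nodes is served. Fix $D>0$. For a module $H$, let $\mathcal U_H(K)$ be the set of states in which $H$ is free, $w_H\ge K$, and some maximal clique $C$ of $H$ with $Q(C)\ge w_H-D$ is not served.

\begin{proposition}{\bf [Heavy cliques are served]}
\label{prop:served}
For every module $H$, the family $(\mathcal U_H(K))_K$ is negligible.
\end{proposition}

\begin{proof}
For $H=\{i\}$ we have $\mathcal U_H(K)=\mathcal I_i(K)$, and Lemma~\ref{lem:idle} applies. Suppose that $H$ splits into modules $H_1,H_2$ for which the claim holds.

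\medskip\noindent
\emph{Disjoint union.} If $H$ is free, then so are $H_1$ and $H_2$. A maximal clique of $H$ is a maximal clique of one of them, and $w_H=\max(w_{H_1},w_{H_2})$. Hence, for $K>D$,
\[
\mathcal U_H(K)\subseteq\mathcal U_{H_1}(K-D)\cup\mathcal U_{H_2}(K-D).
\]

\medskip\noindent
\emph{Join.} Now $w_H=w_{H_1}+w_{H_2}$. A maximal clique of $H$ has the form $C=C_1\cup C_2$, with $C_l$ a maximal clique of $H_l$. If $C$ is not served and $Q(C)\ge w_H-D$, then $C_l$ is not served and $Q(C_l)\ge w_{H_l}-D$, for $l=1,2$. We claim that, for $K\ge2M$,
\[
\mathcal U_H(K)\subseteq\mathcal U_{H_1}(M)\cup\mathcal U_{H_2}(M)\cup\mathcal J_{12}(M,K-M)\cup\mathcal J_{21}(M,K-M).
\]
Indeed, if $H$ is off, then both parts are free and one of them has $w_{H_l}\ge M$. If $H_1$ is on, then it is free, and either $w_{H_1}\ge M$ or the state lies in $\mathcal J_{12}(M,K-M)$. The case where $H_2$ is on is symmetric. Choose $M$ by the induction hypothesis, and then $K$ by Lemma~\ref{lem:join}.
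\end{proof}

\section{Lost time on the path}
\label{sec:path}

In this section the graph is $P_4[k]$, with blocks $B_1,B_2,B_3,B_4$ in path order. The protocol is $k$-critical, so $\beta+\gamma>0$. Every node has load $(1-\eps)/2$, with $0<\eps\le2^{-15}$. The phrase ``for large $r$'' allows a threshold that depends on the protocol and the arrival parameters, but not on the state.

Section~\ref{ss:block} shows how a block keeps and takes the medium. Section~\ref{ss:growth} deduces that the queues of the middle blocks can grow by a fixed factor. Section~\ref{ss:spread} keeps the queues within a block comparable, which is needed only for $k\ge2$.

\subsection{Keeping and taking the medium}
\label{ss:block}

The next two lemmas are stated from time $0$. Their events depend only on clocks, so they can be shifted to any stopping time.

\begin{lemma}{\bf [A block keeps the medium]}
\label{lem:keep}
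Let $p_1=\frac12\exp(-2k^k\kappa^{2k-1})$. Fix $\delta>0$ and $i\in B_j$. For large $r$ there is an event of probability at least $p_1$, determined by the clocks of $B_j$, on which the following holds. If $i$ is active at time $0$ and all queues of $B_j$ are at least $\delta r$ during $[0,2\delta r]$, then $B_j$ is on throughout $[0,2\delta r]$.
\end{lemma}

\begin{proof}
Put $g_-=\kappa^{-1}(\delta r)^\beta$ and $h_+=\kappa(\delta r)^{-\gamma}$. Define a random set $A(t)\subseteq B_j$ with $A(0)=\{i\}$. A node $l$ enters $A$ at the points of $\mathcal P_l^+$ of height at most $g_-$, and leaves at the points of $\mathcal P_l^-$ of height at most $h_+$. While $B_j$ is on, all its nodes are unblocked. By induction over the clock points, all nodes of $A$ are therefore active until $A$ first becomes empty. We take the event that $A$ stays non-empty up to time $2\delta r$.

The size of $A$ is a birth--death chain with rates $(k-z)g_-$ up and $zh_+$ down. Put $q=kh_+/g_-$, which is at most $\frac12$ for large $r$. The function $q^z$ is superharmonic for $0<z<k$, so from $z$ the chain reaches $0$ before $k$ with probability at most $q^z$. In particular, from $1$ it reaches $k$ before $0$ with probability at least $\frac12$.

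The chain leaves $k$ at rate $kh_+$, and each excursion reaches $0$ with probability at most $q^{k-1}$. The probability of our event is thus at least $\frac12\exp(-2\delta r\,kh_+q^{k-1})$. By \eqref{crit}, this equals $p_1$.
\end{proof}

\begin{lemma}{\bf [An end block takes the medium]}
\label{lem:take}
Let $\delta=2^{-10}$. There is $p_2>0$, depending only on $k,\kappa,\beta$, such that for large $r$ there is an event of probability at least $p_1p_2$, determined by the clocks of $B_1\cup B_2$, on which the following holds. If during $[0,3\delta r]$ all queues of $B_1$ are at least $\delta r$ and all queues of $B_2$ are at most $8r$, then $B_1$ is on throughout $[\delta r,2\delta r]$. The same holds with $B_4,B_3$ in place of $B_1,B_2$.
\end{lemma}

\begin{proof}
Put $g_+=\kappa(8r)^\beta$, $h_-=\kappa^{-1}(8r)^{-\gamma}$ and $g_-=\kappa^{-1}(\delta r)^\beta$. Fix $i\in B_1$. The interval $[0,\delta r]$ contains at least $\delta rg_+/4$ disjoint slots of length $2/g_+$. Call a slot \emph{good} if:
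\begin{itemize}
\item no $\mathcal P_l^+$, $l\in B_2$, has a point of height at most $g_+$ in the slot;
\item every $\mathcal P_l^-$, $l\in B_2$, has a point of height at most $h_-$ in its first half;
\item $\mathcal P_i^+$ has a point of height at most $g_-$ in its second half.
\end{itemize}
Under the stated bounds on the queues, $B_2$ is off during the second half of a good slot, whatever the earlier state was. So $i$ is active just after each point as in the third condition.

Slots are good independently, each with probability at least $c\,(h_-/g_+)^k$, where
\[
c=e^{-2k}\,2^{-k}\Big(1-\exp\big(-\kappa^{-2}(\delta/8)^\beta\big)\Big).
\]
By \eqref{crit}, $r\,h_-^kg_+^{1-k}=\kappa^{1-2k}/8$. Hence a good slot exists with probability at least $p_2=1-\exp(-c\,\delta\kappa^{1-2k}/32)$.

Let $\tau\le\delta r$ be the time of the first point as in the third condition in the first good slot. Given the clocks of $B_2$, this is a stopping time for the clocks of $B_1$. Apply Lemma~\ref{lem:keep} at time $\tau$, and note that $[\delta r,2\delta r]\subseteq[\tau,\tau+2\delta r]\subseteq[0,3\delta r]$.
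\end{proof}

\subsection{Growth of the middle queues}
\label{ss:growth}

Define
\[
m_j=\min_{i\in B_j}Q_i,\qquad L=m_2+m_3,\qquad \Delta=\max_{j\in\{2,3\}}\ \max_{i\in B_j}\,(Q_i-m_j).
\]
Let $W(s,t)$ be the amount of time in $[s,t]$ during which $B_2$ and $B_3$ are both off. Put $b=\frac14\min(\beta+\gamma,1)$, and let
\[
\mathcal A_r=\Big\{\big|Q_i^+(t)-\tfrac12(1-\eps)t\big|\le r^{1-b}\text{ for all }i\text{ and all }t\le9r\Big\}.
\]
Doob's inequality gives $\Prob(\mathcal A_r^c)=O(r^{2b-1})=O(r^{-b})$.

The blocks $B_2$ and $B_3$ are never on together. A node of $B_2$ and a node of $B_3$ thus receive total service at most $t-s-W(s,t)$ during $[s,t]$. Applying this to the pair that attains $L(t)$, we get on $\mathcal A_r$
\begin{equation}
\label{balance}
L(t)\ge L(s)-\eps(t-s)+W(s,t)-4r^{1-b},\qquad0\le s\le t\le9r.
\end{equation}

\begin{proposition}{\bf [Growth with a fixed probability]}
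\label{prop:growth}
Let $p=p_1^4p_2^2$, which does not depend on $\eps$. Suppose that $L(0)=r$ is large and $\Delta(0)\le r$. Condition on any realization of the arrivals in $\mathcal A_r$. Then $L(t)\ge(1-10\eps)r$ for all $t\le9r$, and with conditional probability at least $p$,
\[
L(9r)\ge(1+2^{-11})r.
\]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{balance}. For the second, again by \eqref{balance}, it suffices to show that with probability at least $p$,
\begin{equation}
\label{goal}
L(t)\ge\tfrac{17}{16}r\ \text{ for some }t\le9r,\qquad\text{or}\qquad W(0,9r)\ge2^{-10}r.
\end{equation}
The conditioning does not affect the clocks. Up to time $9r$, all queues of $B_2\cup B_3$ are at most $2r+\frac92r+r^{1-b}\le8r$. Moreover, every node receives work at least $s/4$ in each subinterval of $[0,9r]$ of length $s\ge r/64$. By symmetry, assume that $m_2(0)\ge r/2$.

\medskip\noindent
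{\bf 1. Filling $B_1$.} Let $\sigma_1$ be the first time at which $B_2$ is on. If $\sigma_1>4r$, then $m_2(4r)\ge3r/2$ and \eqref{goal} holds. Otherwise $m_2(\sigma_1)\ge r/2$. By Lemma~\ref{lem:keep} with $\delta=1/8$, the block $B_2$ stays on until $\sigma_1'=\sigma_1+r/4$ with probability at least $p_1$. Its neighbors are off meanwhile, so that
\[
m_1(\sigma_1')\ge r/16,\qquad m_3(\sigma_1')\ge r/16.
\]

\medskip\noindent
{\bf 2. Filling $B_4$.} Let $\sigma_2$ be the first time from $\sigma_1'$ onwards at which $B_3$ is on. If $\sigma_2>\sigma_1'+4r$, then $m_3(\sigma_1'+4r)\ge17r/16$ and \eqref{goal} holds. Assume that $\sigma_2\le\sigma_1'+4r\le33r/4$.

During $[\sigma_1',\sigma_2)$, both middle blocks are off whenever $B_1$ is on. Hence either $W(\sigma_1',\sigma_2)\ge r/32$, and \eqref{goal} holds, or $m_1(\sigma_2)\ge r/32$. Consider the latter case. We have $m_3(\sigma_2)\ge r/16$. By Lemma~\ref{lem:keep} with $\delta=1/128$, the block $B_3$ stays on until $\sigma_3=\sigma_2+r/64$ with probability at least $p_1$. Then
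\[
m_1(\sigma_3)\ge r/64,\qquad m_4(\sigma_3)\ge r/256.
\]

\medskip\noindent
{\bf 3. Activating both ends.} Let $\delta=2^{-10}$. All queues of $B_1\cup B_4$ remain at least $\delta r$ during $[\sigma_3,\sigma_3+3\delta r]\subseteq[0,9r]$. Apply Lemma~\ref{lem:take} at time $\sigma_3$ to $B_1,B_2$ and to $B_4,B_3$. The two events involve disjoint sets of clocks, so both occur with probability at least $(p_1p_2)^2$. Then $B_1$ and $B_4$ are on together for a time $\delta r$, during which both middle blocks are off. This gives \eqref{goal}.

\medskip
Multiplying the conditional probabilities of the three steps yields $p$.
\end{proof}

\subsection{Spread within a block}
\label{ss:spread}

\begin{lemma}{\bf [The spread grows slowly]}
\label{lem:spread}
There is an event $\mathcal G_r\subseteq\mathcal A_r$ with $\Prob_z(\mathcal G_r^c)=O(r^{-b})$, uniformly in $z$, on which
\[
\Delta(9r)\le\Delta(0)+6r^{1-b}.
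\]
\end{lemma}

\begin{proof}
Let $K=\sqrt r$, and let $\Theta_i$ be the time spent in $\mathcal I_i(K)$ up to time $9r$. By \eqref{idle} and \eqref{type},
\[
\E_z[\Theta_i]=O\big(r^{1-(\beta+\gamma)/2}+r^{1/2}\big)=O(r^{1-2b}).
\]
Let $\mathcal G_r$ be the intersection of $\mathcal A_r$ with the event that $\Theta_i\le r^{1-b}$ for all $i$. Markov's inequality gives the probability bound.

Let $i$ and $l$ belong to the same middle block. If $Q_i(9r)<K$, then $Q_i(9r)-Q_l(9r)<K\le r^{1-b}$. Otherwise, let $[s,9r]$ be the longest final interval on which $Q_i\ge K$. Either $s=0$ or $Q_i(s-)\le K$, so $Q_i-Q_l$ is at most $\Delta(0)+K$ on entering this interval.

Whenever $l$ is active, $i$ is unblocked. At such times in $[s,9r]$, either $i$ is served or the state lies in $\mathcal I_i(K)$. Thus $l$ receives at most $\Theta_i$ more service than $i$. On $\mathcal A_r$, their inputs over the interval differ by at most $4r^{1-b}$. Hence $Q_i(9r)-Q_l(9r)\le\Delta(0)+K+\Theta_i+4r^{1-b}$, which proves the claim.
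\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{Proof: stability on cographs}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
{\bf 1. Lyapunov function.} An independent set meets a clique at most once. Since $\rho\in\mathcal C$, there are therefore $\eps>0$ and $0<\theta<\min_i\mu_i$ such that
\[
\sum_{i\in C}\frac{\lambda_i}{\mu_i-\theta}\le1-3\eps\qquad\text{for every clique }C.
\]
With $C$ ranging over the maximal cliques of $G$, put
\[
V=\frac1\theta\log\sum_Ce^{\theta Q(C)},\qquad\pi_C=e^{\theta(Q(C)-V)}.
\]
Then $\pi$ is a probability vector and $w_S\le V\le w_S+n/\theta$.

A packet of size $y$ at node $i$ raises $V$ by
\[
\frac1\theta\log\Big(1+(e^{\theta y}-1)\sum_{C\ni i}\pi_C\Big)\le\frac{e^{\theta y}-1}{\theta}\sum_{C\ni i}\pi_C.
\]
The mean of $(e^{\theta y}-1)/\theta$ is $1/(\mu_i-\theta)$, so arrivals contribute at most $1-3\eps$ to the drift of $V$. Service contributes $-\sum_C\pi_C\ind\{C\text{ served}\}$.

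Choose $D$ with $2^ne^{-\theta D}\le\eps$. The cliques with $Q(C)<w_S-D$ have total $\pi$-mass at most $\eps$. On $\{w_S\ge K\}$, the drift of $V$ is thus at most
\begin{equation}
\label{drift}
-2\eps+\ind\{Z\in\mathcal U_S(K)\}.
\end{equation}

\medskip\noindent
{\bf 2. Drift over a fixed time.} By Proposition~\ref{prop:served}, there are $K$ and $T>0$ such that the expected time spent in $\mathcal U_S(K)$ during $[0,T]$ is at most $\eps T$, from every state. If $w_S(0)\ge K+T$, then $w_S\ge K$ throughout $[0,T]$, and \eqref{drift} gives
\[
\E_z[V(T)-V(0)]\le-\eps T.
\]

\medskip\noindent
{\bf 3. Exponential moments.} We conclude with the standard argument of \cite{H82}. For $t\le T$ we have $|V(t)-V(0)|\le\Xi=T+\sum_iQ_i^+(T)$. The law of $\Xi$ does not depend on $z$ and has a finite exponential moment. For small $\eta'>0$ and $w_S(0)\ge K+T$, it follows that
\[
\E_z\big[e^{\eta'(V(T)-V(0))}\big]\le1-\eta'\eps T+\tfrac12\eta'^2\,\E\big[\Xi^2e^{\eta'\Xi}\big]\le1-\tfrac12\eta'\eps T.
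\]
On the remaining states $V(0)$ is bounded. Hence there is $R<\infty$ such that, for all $z$,
\[
\E_z\big[e^{\eta'V(T)}\big]\le\big(1-\tfrac12\eta'\eps T\big)e^{\eta'V(0)}+R.
\]
Iteration bounds $\E_z[e^{\eta'V(t)}]$ uniformly over the multiples of $T$, and the bound by $\Xi$ covers the times in between. Since $V\ge|Q|/n$, the theorem holds with $\eta=\eta'/n$.
\end{proof}

\subsection{Proof: instability in the critical regime}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
The sets $B_1\cup B_3$ and $B_2\cup B_4$ are independent, so $\rho\in\mathcal C$. Nodes outside the copy stay empty, and never activate because $g_i(0)=0$. We may therefore work on $P_4[k]$.

\medskip\noindent
{\bf 1. One step.} Since $p$ does not depend on $\eps$, we can choose $\eps_0\le2^{-15}$ and $c\in(0,\frac12)$ such that
\[
p\,(1+2^{-11})^{-a}+(1-p)(1-10\eps)^{-a}\le1-2c\qquad\text{for }a\in\{1,b/2\}\text{ and }\eps\le\eps_0.
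\]
Fix $\eps\le\eps_0$, and define
\[
Y=\frac\Delta L+L^{-b/2}.
\]
Let $y_0\in(0,1)$ be small, and start from a state with $Y(0)\le y_0$. Then $r=L(0)\ge y_0^{-2/b}$ is large and $\Delta(0)\le r$. Put $\Gamma=L(9r)/r$. By Proposition~\ref{prop:growth},
\[
\E_z[\Gamma^{-a};\mathcal A_r]\le1-2c,\qquad a\in\{1,b/2\}.
\]
Define $Y'=Y(9r)$ on $\mathcal G_r$ and $Y'=1$ on $\mathcal G_r^c$. On $\mathcal G_r$, Lemma~\ref{lem:spread} gives
\[
Y'\le\Big(\frac{\Delta(0)}r+6r^{-b}\Big)\Gamma^{-1}+r^{-b/2}\,\Gamma^{-b/2}.
\]
Since $Y(0)\ge r^{-b/2}$, we obtain, for $y_0$ small enough,
\begin{equation}
\label{contract}
\E_z[Y']\le(1-2c)Y(0)+O(r^{-b})\le(1-c)Y(0).
\end{equation}

\medskip\noindent
{\bf 2. Iteration.} For any $R>1$, with positive probability every node receives work between $R$ and $R+1$ during $[0,1]$. Then $L(1)\ge2R-2$ and $\Delta(1)\le2$. For large $R$ this gives $Y(1)\le y_0/2$. Condition on such a state at time $T_0=1$, and put $Y_0=Y(1)$.

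As long as $Y_m\le y_0$, let $T_{m+1}=T_m+9L(T_m)$, and let $Y_{m+1}$ be the variable $Y'$ for the step that starts at $T_m$. Let $\nu$ be the first $m$ with $Y_m>y_0$. By \eqref{contract} and the strong Markov property, $(Y_{m\wedge\nu})_m$ is a non-negative supermartingale. Hence
\[
\Prob(\nu<\infty)\le Y_0/y_0\le\tfrac12.
\]
Moreover, \eqref{contract} gives $\E[Y_m;\nu>m]\le(1-c)^mY_0$, which is summable. So $Y_m\to0$, and therefore $L(T_m)\to\infty$, almost surely on $\{\nu=\infty\}$.

On this event the good event $\mathcal G_r$ occurs in every step. By Proposition~\ref{prop:growth}, $L(t)\ge L(T_m)/2$ for $t\in[T_m,T_{m+1}]$. Thus $|Q(t)|\ge L(t)\to\infty$.
\end{proof}

\subsection{Proof: classification}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:bip}]
If $G$ is a cograph, then so is $G[k]$, by Theorem~\ref{thm:cotree}. Theorem~\ref{thm:stable} then gives (ii), (iii) and (iv).

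Otherwise $G$ contains an induced $P_4$, and $G[k]$ contains an induced $P_4[k]$. The linear protocol has type $(0,1)$ and is $1$-critical. The protocol in (iv) has type $(1/(k-1),0)$ and is $k$-critical. In both cases, Theorem~\ref{thm:unstable} and Fatou's lemma give a load in $\mathcal C$ at which $\E|Q(t)|\to\infty$. So (ii), (iii) and (iv) all fail.

For the corollary, a complete bipartite graph is the join of two graphs without edges, and hence a cograph. If a connected bipartite graph is not complete bipartite, then it has two non-adjacent nodes on opposite sides. A shortest path between them has at least four nodes and is induced.
\end{proof}

\end{document}
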